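\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Rems}[thm]{Remarks}
\newenvironment{rems}{\begin{Rems}\rm}{\hfill$\diamond$\end{Rems}}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\diamond$\medskip}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{{\rm L}}
\newcommand{\h}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Plancherel Inversion Almost Everywhere,\\[3mm]
without Trace Class Conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that on every non-compact, second countable, locally compact group the
Plancherel inversion integral can be ordered, once and for all, so that it
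converges almost everywhere for every function in $\LL^p$, $1\le p\le 2$. The
partial integrals are sharp cut-offs, and they form a chain which admits no
refinement. This removes the trace class hypothesis from the inversion theorem of
Ali, F\"uhr and Krasowska. Neither unimodularity nor the Type-I property is
needed. Non-compactness, on the other hand, is necessary: on an infinite compact
group, any choice of bases and any order lead to an integrable function whose
partial sums are unbounded almost everywhere. Examples illustrate the results and
show that the range of $p$ cannot be enlarged in general.
\end{abstract}

\section{Introduction}

Pointwise inversion is what allows one to recognize a continuous wavelet
transform as an inverse Plancherel transform. For a group $G$ with Type-I regular
representation, Ali, F\"uhr and Krasowska \cite[Theorem 3.4]{AFK}, extending
Lipsman's result for unimodular groups \cite{Li}, proved that a function
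$f\in\LL^2(G)$ is recovered almost everywhere by
\begin{equation}\label{eq:AFK}
 f(x)=\int_{\widehat G}{\rm tr}\big(C_\sigma^{-1}U_\sigma(x)^*\widehat f(\sigma)\big)\,d\nu_G(\sigma),
\end{equation}
provided that the operators $C_\sigma^{-1}\widehat f(\sigma)$ are of trace class,
with integrable trace norms. They also gave a companion formula, with
$C_\sigma^{-1}$ on the right. F\"uhr \cite[Theorem 4.15]{Fu} later identified the
domain of this kind of inversion as the square-integrable part of the Fourier
algebra. Operator algebraic inversion theorems for arbitrary locally compact
groups are due to Terp \cite{Te} and Buss \cite{Bu}. Absolute convergence cannot
lead any further, since the trace class condition forces $f$ to be bounded and
continuous.

For other functions, (\ref{eq:AFK}) has to be read as an improper integral. On the
circle and on the line, with the frequencies in their natural order, one has
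convergence almost everywhere for $p>1$ by the Carleson--Hunt theorem
\cite{Ca,Hu}, and divergence for $p=1$ by Kolmogorov's example \cite{Ko}. On more
general groups, Edwards and Hewitt \cite{EdHe} obtained pointwise inversion
through summability kernels and iterated limits. For sharp cut-offs, Meaney,
M\"uller and Prestini \cite{MMP} proved that the spectral sums of a sub-Laplacian
$\mathcal L$ on a connected Lie group converge almost everywhere if
$\log(2+\mathcal L)f\in\LL^2(G)$. Chen, Duong and Yan \cite{CDY} extended this to
a large class of self-adjoint operators, under the same regularity assumption.

Our aim is to remove all such assumptions by a suitable choice of the order of
integration. Once the traces are written out in orthonormal bases
$\{e_i(\sigma)\}$, (\ref{eq:AFK}) is a scalar integral over the pairs
$(\sigma,i)$. If $G$ is non-compact, we construct bases and an {\em injective}
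Borel function $\tau$ of $(\sigma,i)$, all independent of $f$, such that
\begin{equation}\label{eq:main}
 f(x)=\lim_{t\to\infty}\int_{\widehat G}\ \sum_{i\,:\,\tau(\sigma,i)\le t}
 \ip{U_\sigma(x)C_\sigma^{-1}e_i(\sigma)}{\widehat f(\sigma)e_i(\sigma)}\,d\nu_G(\sigma)
\end{equation}
almost everywhere, for every $f\in\LL^1(G)+\LL^2(G)$. In terms of invariant
projections, the result holds without the Type-I assumption as well. We have not
found the statement in the literature even for $G=\RR$, where it says that
Kolmogorov's phenomenon disappears after one fixed rearrangement of the Fourier
integral. We then prove that no infinite compact group admits such an order. For
compact abelian groups this follows from Bochkarev's theorem on uniformly bounded
orthonormal systems \cite{Bo}. Peter--Weyl systems are in general not uniformly
bounded, and they need a different proof.

The construction approximates a summability kernel by projections, in such a way
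that the error is spread thinly over the group. This is where non-compactness
enters. Several devices are borrowed. The maximal inequality in Lemma
\ref{lem:approx} is a variant of Lindenstrauss's inequality for tempered
sequences \cite{Lin,NaTa}. Lemma \ref{lem:split} is in the spirit of Lyapunov's
convexity theorem and its operator versions \cite{AkAn}. The $\LL^2$-estimates
use the classical comparison of partial sums with means, together with the
Rademacher--Menshov decomposition and a gain from localization, as in
\cite{CaSo}. In the compact case we rely on Stein's maximal principle \cite{St}.
We test it on sums of point masses, following Kolmogorov and Bochkarev, after a
count of scales similar to Bochkarev's lower bound for Lebesgue functions.

The paper is arranged as follows. Section \ref{sec:pl} recalls the Plancherel
theorem and introduces partial inverse transforms. The inversion theorem is proved
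in Section \ref{sec:inv}, and its converse in Section \ref{sec:cpt}. Section
\ref{sec:ex} contains examples, and two auxiliary estimates are placed in the
Appendix.

\section{Plancherel Measure and Partial Inverse Transforms}\label{sec:pl}

Throughout, $G$ is a second countable, locally compact, {\em non-discrete} group,
with left Haar measure $\mu$, modular function $\Delta_G$ and left regular
representation $\lambda_G$. (On a discrete group, $\LL^1\subset\LL^2$ and norm
convergence implies uniform convergence, so that our problem does not arise.)
Scalar products are linear in the second argument, $\chi_E$ is the indicator
function of $E$, and $(f*g)(x)=\int f(y)g(y^{-1}x)\,d\mu(y)$. The wavelet
transform associated to a representation $U$ and a vector $\eta$ is
$(V_\eta\phi)(x)=\ip{U(x)\eta}{\phi}$. We write $\M$ for the commutant of
$\lambda_G$, and a {\bf projection} always means an orthogonal projection in $\M$.

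We need the following results of Duflo and Moore \cite[Theorems 3 and 5]{DuMo};
see also \cite[Chapter 3]{Fu}.

\begin{thm}\label{thm:DM}
\begin{enumerate}
\item[(i)] Let $\pi$ be an irreducible subrepresentation of $\lambda_G$, acting on
$\h$. There is an injective, positive, self-adjoint operator $C$ on $\h$ such that
$V_\eta\h\subset\LL^2(G)$ iff $\eta\in{\rm dom}(C)$, and
\[ \ip{V_{\eta_1}\phi_1}{V_{\eta_2}\phi_2}=\ip{C\eta_2}{C\eta_1}\,\ip{\phi_1}{\phi_2}. \]
The operator $C$ is a scalar if $G$ is unimodular, and unbounded otherwise.
\item[(ii)] Suppose that $\lambda_G$ is of Type I. There are a standard measure
$\nu_G$ on $\widehat G$ and injective, positive, self-adjoint operators $C_\sigma$
on the representation spaces $\h_\sigma$, with
\begin{equation}\label{eq:cov}
 U_\sigma(x)C_\sigma U_\sigma(x)^*=\Delta_G(x)^{1/2}C_\sigma ,
\end{equation}
such that the closures $\widehat f(\sigma)$ of $U_\sigma(f)C_\sigma^{-1}$,
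$f\in\LL^1\cap\LL^2$, define a unitary map from $\LL^2(G)$ onto the direct
integral of the spaces of Hilbert--Schmidt operators on the $\h_\sigma$. It
carries $\lambda_G(x)$ to left multiplication by $U_\sigma(x)$, and $\M$ to the
right multiplications by bounded measurable operator fields.
\end{enumerate}
\end{thm}

Let $\N$ be the set of those $T\in\M$ which are wavelet transforms for
$\lambda_G$, that is,
\[ (Tf)(x)=\ip{\lambda_G(x)k_T}{f},\qquad f\in\LL^2(G), \]
for some (necessarily unique) {\bf kernel} $k_T\in\LL^2(G)$. For $T\in\N$ and
$S\in\M$ we have
\begin{equation}\label{eq:ideal}
 TS\in\N,\qquad k_{TS}=S^*k_T,\qquad \|Tf\|_\infty\le\|k_T\|_2\|f\|_2 .
\end{equation}
If $T$ is self-adjoint, comparison of $\ip{g}{Tf}$ with $\ip{Tg}{f}$ for
$f,g\in C_c(G)$ gives $k_T(x^{-1})=\overline{k_T(x)}$. Hence $Tf=f*k_T$, and we
use this formula to define $Tf$ for all $f\in\LL^1+\LL^2$.

A projection $P\in\N$ is said to have {\bf finite weight}, its weight being
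$w(P)=\|k_P\|_2^2$. By (\ref{eq:ideal}), every projection $Q\le P$ has finite
weight, with $k_Q=Qk_P$. In particular $k_P(x)=\ip{\lambda_G(x)k_P}{k_P}$, so that
$k_P$ is continuous and $|k_P|\le w(P)$. Thus $Pf$ is a continuous function, and
\begin{equation}\label{eq:sup}
 \|Pf\|_\infty\le w(P)\|f\|_1,\qquad \|Pf\|_\infty\le w(P)^{1/2}\|f\|_2 .
\end{equation}
The weight is additive on orthogonal projections. The identity does not have
finite weight, since $\LL^2(G)$ contains unbounded functions.

The next lemma shows that the functions $Pf$ are partial integrals of
(\ref{eq:AFK}). For $f\in\LL^1(G)$ and $e\in{\rm dom}(C_\sigma^{-1})$ we put
$\widehat f(\sigma)e=U_\sigma(f)C_\sigma^{-1}e$.

\begin{lemma}\label{lem:partial}
Suppose that $\lambda_G$ is of Type I. Let $P$ be a projection of finite weight,
given by the field $\{P(\sigma)\}$, and let $\{e_i(\sigma)\}$ be a measurable
field of orthonormal bases of the ranges of the $P(\sigma)$. Then
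$e_i(\sigma)\in{\rm dom}(C_\sigma^{-1})$ for almost all $\sigma$, and for all
$f\in\LL^1+\LL^2$ and $x\in G$,
\[ (Pf)(x)=\int_{\widehat G}\sum_i
 \ip{U_\sigma(x)C_\sigma^{-1}e_i(\sigma)}{\widehat f(\sigma)e_i(\sigma)}\,d\nu_G(\sigma), \]
with absolute convergence.
\end{lemma}

\begin{prf}
Let $B=\widehat{k_P}$, and let $g_n\in C_c(G)$ be probability densities whose
supports shrink to the identity. Since $Pg_n=g_n*k_P$, we have
$\widehat{g_n}(\sigma)P(\sigma)=U_\sigma(g_n)B(\sigma)$ for all $n$ and almost all
$\sigma$. For $\xi\in{\rm dom}(C_\sigma^{-1})$, relation (\ref{eq:cov}) gives
\[ \widehat{g_n}(\sigma)^*\xi=C_\sigma^{-1}U_\sigma(g_n)^*\xi
 =U_\sigma(\Delta_G^{-1/2}g_n)^*C_\sigma^{-1}\xi\longrightarrow C_\sigma^{-1}\xi . \]
Therefore $\ip{C_\sigma^{-1}\xi}{P(\sigma)v}=\ip{\xi}{B(\sigma)v}$ for all
$v\in\h_\sigma$. By self-adjointness, $P(\sigma)v\in{\rm dom}(C_\sigma^{-1})$ and
$B(\sigma)=C_\sigma^{-1}P(\sigma)$. In particular
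$\int\sum_i\|C_\sigma^{-1}e_i(\sigma)\|^2d\nu_G(\sigma)=w(P)$. For $f\in\LL^2$,
the assertion is now Parseval's identity for $\ip{\lambda_G(x)k_P}{f}$. For
$f\in\LL^1$ both sides are absolutely bounded by $w(P)\|f\|_1$, and the assertion
follows by density.
\end{prf}

This suggests a definition which makes sense for every $G$.

\begin{Defn}
An {\bf order of integration} is a maximal totally ordered family $\mathcal C$ of
projections, such that the members of $\mathcal C\setminus\{1\}$ have finite
weight and supremum $1$. It {\bf inverts} a function $f\in\LL^1+\LL^2$ if, for
almost every $x$, the net $(Pf)(x)$, $P\in\mathcal C\setminus\{1\}$, converges to
$f(x)$.
\end{Defn}

\section{Plancherel inversion on non-compact groups}\label{sec:inv}

We begin with three lemmas, of which only the last requires non-compactness. The
first provides a summation method.

\begin{lemma}\label{lem:approx}
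There are operators $h_n\in\N$, $0\le h_n\le1$, whose kernels $b_n\in C_c(G)$ are
probability densities with supports shrinking to the identity, such that
$h_nf\to f$ almost everywhere for every $f\in\LL^1+\LL^2$.
\end{lemma}

\begin{prf}
We choose inductively compact symmetric neighbourhoods $O_n$ of the identity,
which decrease and form a neighbourhood base, and put
$\beta_n=\chi_{O_n}/\mu(O_n)$, $b_n=\beta_n*\beta_n$ and $h_nf=f*b_n$. We take
$O_n$ so small that
\begin{equation}\label{eq:lac}
 \|\lambda_G(y)b_m-b_m\|_1\le2^{-m}\qquad(y\in O_n^2,\ m<n).
\end{equation}
The integral kernel $\beta_n(y^{-1}x)$ is symmetric and has integral one in each
variable. So $h_n$ is the square of a self-adjoint contraction. Moreover
$(h_nf)(x)=\int b_n(y)f(xy)\,d\mu(y)$, and $h_n$ preserves integrals.

Let $0\le f\in\LL^1$ and $\alpha>0$. Starting from $F_0=0$, let $g_n$ be the
indicator function of $\{h_nf>\alpha\}\cap\{F_{n-1}\le1\}$, and let
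$F_n=F_{n-1}+h_ng_n$. By (\ref{eq:lac}), $|F_{n-1}(xy)-F_{n-1}(x)|\le1$ for
$y\in O_n^2$. If $(h_ng_n)(x)>0$, then $g_n(xy)=1$ for some such $y$, whence
$F_{n-1}(x)\le2$ and $F_n(x)\le3$. By induction, $F_n\le3$ everywhere. At any
point where $\max_{n\le N}h_nf>\alpha$, either some $g_n$ with $n\le N$ equals $1$,
or $F_N>1$. Since $\int F_N=\sum_{n\le N}\int g_n$, we get
\[ \mu\Big\{\max_{n\le N}h_nf>\alpha\Big\}\le2\sum_{n\le N}\int g_n\,d\mu
 \le\frac2\alpha\sum_{n\le N}\ip{g_n}{h_nf}=\frac2\alpha\ip{F_N}{f}\le\frac6\alpha\|f\|_1 . \]
Convergence is clear on $C_c(G)$, so this inequality gives it on $\LL^1(G)$. As
all $b_n$ are supported in $O_1^2$, it extends to locally integrable functions.
\end{prf}

We call a projection {\bf diffuse} if it dominates no minimal projection of $\M$.
It is {\bf elementary} if it has finite weight and is either minimal or diffuse.

\begin{lemma}\label{lem:step}
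Let $Z$ be a projection of finite weight and $\varepsilon>0$. For every
sufficiently large $n$ there are finitely many mutually orthogonal elementary
projections $p_i\le1-Z$, and dyadic rationals $c_i\in(0,1]$, such that
$H=Z+\sum_ic_ip_i$ satisfies $\|k_H-b_n\|_2<\varepsilon$.
\end{lemma}

\begin{prf}
Put $H'=(1-Z)h_n(1-Z)$. Then
\[ Z+H'-h_n=Z(1-h_n)+(1-h_n)Z-Z(1-h_n)Z . \]
The three products on the right belong to $\N$, with kernels
\[ (1-h_n)k_Z,\qquad k_Z-\lambda_G(b_n)k_Z,\qquad Z(1-h_n)k_Z . \]
Each of these tends to zero in $\LL^2(G)$. Fix $n$ so large that
$\|k_{Z+H'}-b_n\|_2<\varepsilon$.

Let $\varphi_s(t)=2^{-s}\lfloor2^st\rfloor/t$ for $0<t\le1$, and $\varphi_s(0)=1$.
Then $0\le\varphi_s\le1$ and $\varphi_s\to1$ pointwise. By (\ref{eq:ideal}), the
kernel of $H'\varphi_s(H')$ is $\varphi_s(H')k_{H'}$, which tends to $k_{H'}$. The
operator $H'\varphi_s(H')$ is a finite combination, with dyadic coefficients in
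$(0,1]$, of spectral projections of $H'$ for intervals bounded away from zero.
Each such projection $p$ lies under $1-Z$, and it has finite weight because it is
of the form $H'S$ with $S\in\M$. Finally, $p$ is the orthogonal sum of a diffuse
projection and of at most countably many minimal ones. The kernels of the finite
partial sums converge to $k_p$ in $\LL^2(G)$, so we may truncate.
\end{prf}

It remains to turn fractions of projections into projections. The error cannot be
expected to be small in $\LL^2(G)$, and we measure it instead in the norm
\[ \|g\|_*=\sup\Big\{\int_E|g|\,d\mu\ :\ \mu(E)\le1\Big\}. \]
Its properties are listed in Lemma \ref{lem:star}. In particular,
$\|g\|_*\le\|g\|_r$ for all $1\le r\le\infty$.

\begin{lemma}\label{lem:split}
Let $G$ be non-compact, let $\mathcal F$ be a finite family of mutually orthogonal
elementary projections, and let $q\in\mathcal F$. Let $m$ be a power of $2$ and
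$\varepsilon>0$. Then there are a projection $r$, orthogonal to all members of
$\mathcal F$, and mutually orthogonal elementary projections $q_1,\dots,q_m$, with
\[ q_1+\dots+q_m=q+r,\qquad \|k_{q_j}-k_q/m\|_*<\varepsilon . \]
If $q$ is minimal, so are the $q_j$. If $q$ is diffuse, then $r=0$ and
$w(q_j)\le w(q)/m+\varepsilon$.
\end{lemma}

\begin{prf}
It is enough to treat $m=2$. Indeed, we can then replace $q$ in $\mathcal F$ by
its two halves and repeat the operation. After any number of rounds, the errors
are at most twice the error allowed in a single halving.

Suppose first that $q$ is diffuse. A maximal abelian subalgebra of $q\M q$ has no
minimal projections, and $w(p)=\|pk_q\|_2^2$ is a finite measure without atoms on
its projections. So, for any $\delta>0$, we can write $q$ as a finite orthogonal
sum $\sum_ap_a$ with $w(p_a)\le\delta$. Take independent random signs
$\epsilon_a$, and let $q_\pm$ be the sum of the $p_a$ with $\epsilon_a=\pm1$. Then
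\[ k_{q_\pm}-\tfrac12k_q=\pm\tfrac12\sum_a\epsilon_ak_{p_a},\qquad
 w(q_\pm)-\tfrac12w(q)=\pm\tfrac12\sum_a\epsilon_aw(p_a). \]
The function $\sum_a|k_{p_a}|^2$ has integral $w(q)$, and it is bounded by
$\sum_aw(p_a)^2\le\delta w(q)$. By Lemma \ref{lem:signs},
\[ {\mathbb E}\Big(\Big\|\sum_a\epsilon_ak_{p_a}\Big\|_4^4+\Big|\sum_a\epsilon_aw(p_a)\Big|^2\Big)
 \le81\,\delta w(q)^2+\delta w(q). \]
For small $\delta$, some choice of signs meets both requirements.

Now let $q$ be minimal. Let $\pi$ be the restriction of $\lambda_G$ to the range
$\h$ of $q$, and let $C$ be as in Theorem \ref{thm:DM}(i). If $\|C\xi\|=1$, then
$V_\xi$ is an isometric intertwiner, and $q_\xi=V_\xi V_\xi^*$ is a minimal
projection with kernel $V_\xi\xi$. Every minimal projection $p$ of finite weight
whose range carries a copy of $\pi$ is of this form. For if $J$ is an isometric
intertwiner from $\h$ onto that range, then
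$(J\phi)(x)=\ip{\lambda_G(x)k_p}{J\phi}$, so that $J=V_\xi$ with $\xi=J^*k_p$. We
write $q=q_\eta$.

By Schur's lemma, each $q_\xi$ is orthogonal to all diffuse projections and to all
minimal projections of a class different from $\pi$. The orthogonality relations
therefore yield a finite-dimensional subspace $\mathfrak K\subset\h$, containing
$C\eta$, such that $q_\xi$ is orthogonal to all of $\mathcal F$ whenever
$C\xi\perp\mathfrak K$. For such $\xi$ put $r=q_\xi$ and
$q_\pm=q_{(\eta\pm\xi)/\sqrt2}$. The $q_\pm$ are orthogonal minimal projections
with sum $q+r$, and
\[ k_{q_\pm}-\tfrac12k_q=\tfrac12\big(V_\xi\xi\pm V_\xi\eta\pm V_\eta\xi\big). \]
We have to choose $\xi$ so that the three coefficients on the right are small.

If $G$ is nonunimodular, $C$ is unbounded. Its spectral subspace for $[R,\infty)$
is then infinite-dimensional for every $R$, and it contains a unit vector
$v\perp\mathfrak K$. For $\xi=C^{-1}v$ we have $\|\xi\|\le1/R$. So the three
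coefficients are uniformly small when $R$ is large.

If $G$ is unimodular, then $C=d^{-1/2}$ with $d=\|\eta\|^2$. The space $\h$ is
infinite-dimensional. Otherwise the constant function
$\|\pi(x)\eta\|^2$ would be a finite sum of integrable functions, which is
impossible on a non-compact group. Take orthogonal vectors
$u_1,\dots,u_N\perp\mathfrak K$ with $\|u_a\|^2=d$, and put
$\xi=N^{-1/2}\sum_a\epsilon_au_a$. Bessel's inequality and the orthogonality
relations give
\begin{align*}
 \frac1N\sum_a|V_{u_a}\eta|^2&\le\frac{d^2}N, &
 \frac1N\sum_a\|V_{u_a}\eta\|_2^2&=d,\\
 \frac1{N^2}\sum_{a,b}|V_{u_a}u_b|^2&\le\frac{d^2}N, &
 \frac1{N^2}\sum_{a,b}\|V_{u_a}u_b\|_2^2&=d .
\end{align*}
By the first line and Lemma \ref{lem:signs},
${\mathbb E}\|V_\xi\eta\|_4^4=O(1/N)$. Also $\|V_\eta\xi\|_4=\|V_\xi\eta\|_4$, by
unimodularity. Finally,
\[ V_\xi\xi=\frac1N\sum_aV_{u_a}u_a+\frac1N\sum_{a<b}\epsilon_a\epsilon_b\,(V_{u_a}u_b+V_{u_b}u_a). \]
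The first term has $\LL^2$-norm $(d/N)^{1/2}$. The fourth power of the
$\LL^4$-norm of the second has expectation $O(1/N)$, by the second line and Lemma
\ref{lem:signs}. For large $N$, some choice of signs makes all three coefficients
small in $\|\cdot\|_*$.
\end{prf}

We can now prove the inversion theorem.

\begin{thm}\label{thm:inv}
Let $G$ be non-compact. There are projections $0=S_0\le S_1\le S_2\le\cdots$ of
finite weight, with supremum $1$, such that for every $f\in\LL^1(G)+\LL^2(G)$ and
almost every $x\in G$,
\begin{equation}\label{eq:conv}
 \lim_{j\to\infty}\ \sup_{S_{j-1}\le P\le S_j}\big|(Pf)(x)-f(x)\big|=0 ,
\end{equation}
the supremum being taken over projections $P$. In particular, there is an order of
integration which inverts every $f\in\LL^p(G)$, $1\le p\le2$.
\end{thm}

\begin{prf}
{\em Step 1: The construction.} Fix compact sets $K_1\subset K_2\subset\cdots$
covering $G$, and put $\kappa_n=\mu(K_n^{-1}K_n)+1$. At each stage we produce a
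finite list of elementary projections, called {\em cells}. The sum of the cells of
the first $n$ stages will be denoted by $P_n$. Stage $n$ also leaves a finite
family of {\em spare} elementary projections, and $Z_n$ denotes the sum of $P_n$
and these. All the cells, together with the current spare projections, are
mutually orthogonal. We start from $P_0=Z_0=0$.

At stage $n$ we apply Lemma \ref{lem:step} to $Z_{n-1}$, choosing a later member
of the sequence of Lemma \ref{lem:approx} than at the previous stage. After
renumbering that sequence, we obtain an operator $H_n$ with
\begin{equation}\label{eq:Hh}
 \|k_{H_n}-b_n\|_2<2^{-n}.
\end{equation}
Write
\[ T_n=H_n-P_{n-1}=\sum_{i=1}^\rho c_ip_i , \]
where the list of the $p_i$ now includes the spare projections of stage $n-1$,
with $c_i=1$. Note that $0\le T_n\le1$. Choose a power of two $s$ such that all
$sc_i$ are integers, and then a power of two $m$ such that
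\[ m\ge2\rho s,\qquad \frac1m\sum_iw(p_i)\le4^{-n}. \]
Apply Lemma \ref{lem:split} successively to $p_1,\dots,p_\rho$, each time with
$\mathcal F$ consisting of the earlier cells, the pieces already obtained and the
$p_i$ not yet treated. This splits $p_i+r_i$ into $sm$ pieces $p_{ilj}$, with
$1\le l\le s$ and $1\le j\le m$. We take the errors so small that
\begin{equation}\label{eq:delta}
 \delta_n:=\sum_{i,l,j}\Big|k_{p_{ilj}}-\frac{k_{p_i}}{sm}\Big|
 \qquad\mbox{satisfies}\qquad\|\delta_n\|_*\le\frac{4^{-n}}{m\kappa_n},
\end{equation}
and that every diffuse piece has weight at most $2\cdot4^{-n}$.

The cells of stage $n$ are the $p_{ilj}$ with $l\le sc_i$, listed in order of
increasing $j$, and arbitrarily for equal $j$. The other pieces are the new spare
projections. All pieces of a former spare projection are cells, so that
\begin{equation}\label{eq:nest}
 Z_{n-1}\le P_n\le Z_n,\qquad Z_{n-1}\le H_n\le Z_n .
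\end{equation}
Let $D_j$ be the sum of the cells of stage $n$ with last index $j$. For an
interval $I\subset\{1,\dots,m\}$ put $D_I=\sum_{j\in I}D_j$. Then
\begin{equation}\label{eq:DI}
 \Big|k_{D_I}-\frac{|I|}m\,k_{T_n}\Big|\le\delta_n .
\end{equation}
The projections $S_1,S_2,\dots$ are the partial sums of the sequence of all
cells. Those belonging to stage $n$ are of the form
\begin{equation}\label{eq:S}
 S=P_{n-1}+D_1+\dots+D_{j-1}+D',
\end{equation}
where $D'$ is the sum of at most $\rho s$ cells under $D_j$.

\medskip
{\em Step 2: Integrable functions.} Let $f\in\LL^1(G)$. By (\ref{eq:Hh}),
$\|H_nf-h_nf\|_2\le2^{-n}\|f\|_1$, so that $H_nf\to f$ almost everywhere. Put
$E_n=\delta_n+m^{-1}\sum_i|k_{p_i}|$. Then $\|E_n\|_*\le2\cdot4^{-n}$, and Lemma
\ref{lem:star} shows that $|f|*E_n\to0$ almost everywhere. Taking
$I=\{1,\dots,m\}$ in (\ref{eq:DI}) gives $|P_nf-H_nf|\le|f|*E_n$. Hence
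$P_nf\to f$ almost everywhere.

For $S$ as in (\ref{eq:S}) and $\theta=(j-1)/m$, the definition of $\delta_n$
gives $|k_S-k_{P_{n-1}}-\theta k_{T_n}|\le E_n$. Thus
\[ \big|Sf-(1-\theta)P_{n-1}f-\theta H_nf\big|\le|f|*E_n , \]
and the whole sequence $S_jf$ converges to $f$ almost everywhere.

\medskip
{\em Step 3: Square-integrable functions.} Let $f\in\LL^2(G)$. By (\ref{eq:Hh})
and (\ref{eq:ideal}), $H_nf-h_nf\to0$ uniformly. By (\ref{eq:nest}),
\[ \sum_n\|(P_n-H_n)f\|_2^2\le\sum_n\|(Z_n-Z_{n-1})f\|_2^2\le\|f\|_2^2 . \]
So $P_nf\to f$ almost everywhere. Since $P_nf$ also converges in norm to
$(\sup_nP_n)f$, it follows that $\sup_nP_n=1$.

Put $Q_n=P_n-P_{n-1}$, and let $M_n$ be the maximum of $|Sf-P_{n-1}f|$ over the
projections (\ref{eq:S}). Write $\chi$ for multiplication by $\chi_{K_n}$. From
(\ref{eq:DI}), (\ref{eq:delta}) and Lemma \ref{lem:star}(iv) we obtain the key
estimate
\begin{equation}\label{eq:local}
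 \|\chi D_I\|^2=\|\chi D_I\chi\|\le\frac{|I|}m+\kappa_n\|\delta_n\|_*\le\frac{2|I|}m .
\end{equation}
In particular, $\|\chi p\|^2\le2/m$ for every cell $p$ of stage $n$. An initial
segment of $\{1,\dots,m\}$ is a disjoint union of dyadic intervals of different
lengths. Applying the Cauchy--Schwarz inequality to $D'f$, we therefore get
\[ M_n\le\sum_{u=0}^{\log_2m}\Big(\sum_{I\ {\rm dyadic},\ |I|=2^{-u}m}|D_If|^2\Big)^{1/2}
 +(\rho s)^{1/2}\Big(\sum_p|pf|^2\Big)^{1/2}. \]
In each of the inner sums, the projections are orthogonal and add up to $Q_n$. As
$\|\chi D_If\|_2\le\|\chi D_I\|\,\|D_If\|_2$, estimate (\ref{eq:local}) yields
\[ \|\chi M_n\|_2\le\Big(\sum_{u\ge0}2^{(1-u)/2}+(2\rho s/m)^{1/2}\Big)\|Q_nf\|_2\le6\,\|Q_nf\|_2 . \]
Hence $\sum_n\int_{K_n}M_n^2\,d\mu\le36\|f\|_2^2$, and $M_n\to0$ almost
everywhere. This proves that $S_jf\to f$ almost everywhere.

\medskip
{\em Step 4: Intermediate projections.} Let $S_{j-1}\le P\le S_j$. If the cell
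$S_j-S_{j-1}$ is minimal, then $P$ equals $S_{j-1}$ or $S_j$. If it is diffuse and
belongs to stage $n$, then $w(P-S_{j-1})\le2\cdot4^{-n}$. By (\ref{eq:sup}),
$Pf-S_{j-1}f$ then tends to zero uniformly in $x$ and $P$. This proves
(\ref{eq:conv}).

Finally, let $\mathcal C$ be any maximal chain of projections containing all
$S_j$. Every member other than $1$ lies between two consecutive $S_j$. So
$\mathcal C$ is an order of integration, and it inverts every function in
$\LL^1+\LL^2$. This space contains $\LL^p$ for $1\le p\le2$.
\end{prf}

\begin{cor}\label{cor:typeI}
Let $G$ be non-compact, with Type-I regular representation. After removal of a
null set from $\widehat G$, there are a Borel set
$\Omega\subset\widehat G\times\mathbb N$, a measurable field of orthonormal bases
$\{e_i(\sigma):(\sigma,i)\in\Omega\}\subset{\rm dom}(C_\sigma^{-1})$ of the spaces
$\h_\sigma$, and an injective Borel function $\tau:\Omega\to(0,\infty)$, with the
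following property. For every $f\in\LL^1(G)+\LL^2(G)$, the integrals in
(\ref{eq:main}) converge absolutely, and (\ref{eq:main}) holds for almost every
$x$.
\end{cor}

\begin{prf}
For each $j$, choose a measurable field of orthonormal bases for the ranges of
$(S_j-S_{j-1})(\sigma)$. Together these form bases of almost all $\h_\sigma$. They
are indexed by a Borel set $\Omega=\bigcup_j\Omega_j$, where $\Omega_j$
corresponds to $S_j-S_{j-1}$. Since $\nu_G$ is standard, we may assume that each
$\Omega_j$ is a standard Borel space. Let $\tau$ map it injectively into
$(j-1,j)$. For $j-1\le t\le j$, the vectors with $\tau(\sigma,i)\le t$ define a
projection between $S_{j-1}$ and $S_j$. Now apply Lemma \ref{lem:partial} and
(\ref{eq:conv}).
\end{prf}

\begin{rems}\label{rem:two}
(a) Under the hypothesis of (\ref{eq:AFK}), the terms in (\ref{eq:main}) are the
diagonal entries of the trace class operators
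$C_\sigma^{-1}U_\sigma(x)^*\widehat f(\sigma)$. Dominated convergence then gives
back (\ref{eq:AFK}). As observed in \cite{AFK}, the companion formula is
equivalent to this one through the involution
$f(x)\mapsto\Delta_G(x)^{-1/2}\overline{f(x^{-1})}$. By the same involution, it
too extends to all of $\LL^2(G)$.

(b) On {\em every} group $G$, compact or not, there is an increasing sequence of
projections $Z_n$ of finite weight with $Z_nf\to f$ almost everywhere for all
$f\in\LL^2(G)$. To see this, take $H_n=Z_{n-1}+\sum_ic_ip_i$ as in
(\ref{eq:Hh}), omit the splitting, and put $Z_n=Z_{n-1}+\sum_ip_i$. The first
paragraph of Step 3 applies with $P_n=Z_n$. This chain is in general far from
maximal.
\end{rems}

\section{The case of compact groups}\label{sec:cpt}

Let $G$ now be an infinite compact group, with $\mu(G)=1$. The weight of a
projection is then its rank. An order of integration is thus the sequence of
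partial sums $S_n=q_1+\dots+q_n$ of a decomposition of the identity into minimal
projections. Equivalently, one chooses an orthonormal basis in each $\h_\sigma$
and enumerates all the basis vectors. We write $k_j$ for the kernel of $q_j$ and
$d_j$ for its rank, so that $\|k_j\|_\infty\le d_j=\|k_j\|_2^2$. The class of the
range of $q_j$ occurs exactly $d_j$ times in the sequence.

We use Stein's theorem \cite{St} in the following form. Suppose that a sequence of
bounded operators on $\LL^1(G)$ commutes with left translations, and that for each
$f\in\LL^1(G)$ its maximal function is finite on some set of positive measure.
Then the maximal operator is of weak type $(1,1)$.

The ranks $d_j$ may vary wildly along the sequence. The next lemma replaces the
$k_j$ by functions of comparable size.

\begin{lemma}\label{lem:blocks}
Suppose that $f\mapsto\sup_n|S_nf|$ is of weak type $(1,1)$. There are constants
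$A\ge1$ and $0<c\le1$ such that, for arbitrarily large $\ell$, one can find
orthogonal continuous functions $\gamma_1,\dots,\gamma_n$, $n\le\ell$, with
\begin{equation}\label{eq:gamma}
 \|\gamma_i\|_\infty\le2\ell,\qquad\|\gamma_i\|_2^2\le2\ell,\qquad
 \sum_i\|\gamma_i\|_2^2\ge2c\ell^2 ,
\end{equation}
and with the following property. Writing $\gamma_I=\sum_{i\in I}\gamma_i$ for
intervals $I\subset\{1,\dots,n\}$, we have
\begin{equation}\label{eq:weak}
 \mu\Big\{\max_I|\omega*\gamma_I|>\alpha\Big\}\le A/\alpha
\end{equation}
for all $\alpha>0$ and all complex measures $\omega$ of norm at most one.
\end{lemma}

\begin{prf}
There are a constant $\kappa\ge1$ and compact, symmetric, conjugation invariant
neighbourhoods $O$ of the identity, of arbitrarily small measure, with
$\mu(O^2)\le\kappa\mu(O)$. Indeed, by the Peter--Weyl theorem, $G$ has either
arbitrarily large finite quotients or a Lie quotient of positive dimension. In the
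first case take the kernels of the quotient maps. In the second take the preimages
of small balls for a bi-invariant metric.

Put $\ell=\mu(O)^{-1/2}$, $\beta=\chi_O/\mu(O)$ and $\psi=\beta*\beta$. Since
$\beta$ is central and symmetric, $q_j\beta=\beta*k_j=\beta_jk_j$, where
$\beta_j\in[-1,1]$ depends only on the class of $q_j$. With $t_j=\beta_j^2$ we
have $\psi*k_j=t_jk_j$, and
\[ \sum_jt_jd_j=\|\beta\|_2^2=\ell^2,\qquad
 \sum_jt_j^2d_j=\|\psi\|_2^2\ge\frac1{\mu(O^2)}\ge\frac{\ell^2}\kappa . \]
As each class occurs $d_j$ times, $(t_jd_j)^2\le\sum_it_i^2d_i\le\ell^2$.

We can therefore cut the sequence of indices into consecutive blocks, on each of
which $\ell\le\sum t_jd_j\le2\ell$, and a tail on which $\sum t_jd_j\le\ell$. Let
$\gamma_i$ be the sum of the $t_jk_j$ over the $i$-th block. Then
(\ref{eq:gamma}) holds with $c=1/(4\kappa)$ as soon as $\ell\ge2\kappa$. Each
$\omega*\gamma_I$ has the form $(S_b-S_a)(\omega*\psi)$, and
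$\|\omega*\psi\|_1\le1$. This gives (\ref{eq:weak}).
\end{prf}

\begin{thm}\label{thm:cpt}
For every order of integration on an infinite compact group $G$ there is an
$f\in\LL^1(G)$ such that $\sup_n|(S_nf)(x)|=\infty$ for almost every $x$.
\end{thm}

\begin{prf}
If not, Stein's theorem allows us to apply Lemma \ref{lem:blocks}. Fix an integer
$R\ge24A/c$, and then an integer $K$ so large that
\[ M:=\frac{cK}{32R}>4A+2 . \]
Put $T=R^{2K}$. These numbers remain fixed, while $\ell$ will be taken large.

\medskip
{\em Step 1: Many partial sums are large on many scales.} Let
$\Phi=\max_I|\gamma_I|$. Taking a point mass in (\ref{eq:weak}) gives
$\mu\{\Phi>\alpha\}\le A/\alpha$. The sets
\[ B_k=\{\ell R^{2k-1}<\Phi\le\ell R^{2k+1}\},\qquad0\le k<K, \]
are disjoint, and we denote their union by $B$. Let $I$ be an interval of length
$L=R^{2k}$. Since $|\gamma_I|\le\min(\Phi,2\ell L)$, we have
\[ \int_{\Phi\le\ell L/R}|\gamma_I|^2d\mu\le\int_0^{\ell L/R}2\alpha\,\frac A\alpha\,d\alpha=\frac{2A\ell L}R,
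 \qquad\int_{\Phi>\ell LR}|\gamma_I|^2d\mu\le\frac{4A\ell L}R . \]
As $6A/R\le c/4$, it follows that
\begin{equation}\label{eq:scale}
 \int_{B_k}\frac{|\gamma_I|^2}\Phi\,d\mu\ge\frac1R\Big(\frac{\|\gamma_I\|_2^2}{\ell L}-\frac c4\Big).
\end{equation}

Divide $\{1,\dots,n\}$ into consecutive windows of length $T$ and a shorter
remainder. Call a window {\em good} if $\sum\|\gamma_i\|_2^2\ge c\ell T$ on it.
The other windows contribute at most $c\ell^2$ to the last sum in
(\ref{eq:gamma}). Each good window, and the remainder, contributes at most
$2\ell T$. So the number $W$ of good windows is at least $c\ell/(2T)-1$, which
tends to infinity with $\ell$.

Fix a good window, and let $\Gamma_t$, $0\le t\le T$, be the sum of its first $t$
functions. All but at most $2L$ of its indices lie in exactly $L$ of its
subintervals $I$ of length $L$. Since $L\le T/R^2\le cT/8$,
\[ \sum_I\|\gamma_I\|_2^2\ge L(c\ell T-4\ell L)\ge c\ell LT/2 . \]
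There are at most $T$ such subintervals. Each $\gamma_I$ is a difference
$\Gamma_{t+L}-\Gamma_t$, so that $\sum_I|\gamma_I|^2\le4\sum_{t=1}^T|\Gamma_t|^2$.
Summing (\ref{eq:scale}) over $I$, we find
\[ \frac1T\sum_{t=1}^T\int_{B_k}\frac{|\Gamma_t|^2}\Phi\,d\mu\ge\frac c{16R}. \]
We sum over $k$ and select the best $t$ in each good window. This produces
orthogonal functions $g_1,\dots,g_W$, each of the form $\gamma_I$, with
\begin{equation}\label{eq:g}
 \|g_p\|_2^2\le2\ell T,\qquad\int_B\frac{|g_p|^2}\Phi\,d\mu\ge2M .
\end{equation}

{\em Step 2: Random point masses.} Let $N=\lceil2\ell T\rceil\le3\ell T$. Under
the probability $\mathbb P$, let $(z_i,y_i)$, $1\le i\le N$, be independent and
Haar distributed in $\mathbb T\times G$, where $\mathbb T$ is the unit circle. Put
\[ X_p=\frac1N\sum_{i=1}^Nz_i\,g_p(y_i),\qquad F=\Big\{\max_p|X_p|\ge M-2\Big\}. \]
Apply (\ref{eq:weak}) to $\omega=N^{-1}\sum_iz_i\delta_{y_i}$. For fixed $x$, the
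vector $((\omega*g_p)(x))_p$ has the same law as $(X_p)_p$. Hence, by Fubini's
theorem,
\begin{equation}\label{eq:upper}
 {\mathbb P}(F)\le\frac A{M-2}<\frac14 .
\end{equation}

To obtain a lower bound, put $u_p=\chi_Bg_p/\Phi$, so that $|u_p|\le1$. Let
${\mathbb P}_p$ be the probability with density
\[ \varrho_p=\prod_{i=1}^N\big(1+{\rm Re}\,(z_iu_p(y_i))\big) \]
with respect to $\mathbb P$. Under ${\mathbb P}_p$ the pairs $(z_i,y_i)$ are still
independent, and each $y_i$ is still Haar distributed. By (\ref{eq:g}), $X_p$ has
mean $\frac12\int g_p\overline{u_p}\,d\mu\ge M$ and variance at most
$\|g_p\|_2^2/N\le1$. Chebyshev's inequality gives ${\mathbb P}_p(F)\ge3/4$. With
$\varrho=W^{-1}\sum_p\varrho_p$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:lower}
 (3/4)^2\le{\mathbb P}(F)\ {\mathbb E}\varrho^2 .
\end{equation}
Now
\[ {\mathbb E}\varrho_p\varrho_{p'}=\big(1+\tfrac12{\rm Re}\ip{u_p}{u_{p'}}\big)^N\le\exp(x_{pp'}),
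 \qquad x_{pp'}:=N|\ip{u_p}{u_{p'}}| . \]
We have $\ip{u_p}{u_{p'}}=\ip{g_p}{\chi_Bu_{p'}/\Phi}$. On $B$ we have
$1/\Phi\le R/\ell$, and $\mu(B)\le AR/\ell$. Bessel's inequality for the $g_p$
therefore gives
\[ \sum_px_{pp'}^2\le(3\ell T)^2\cdot2\ell T\cdot\frac{R^2}{\ell^2}\cdot\frac{AR}\ell=18AR^3T^3=:\Lambda^2 . \]
The number $\Lambda$ does not depend on $\ell$. Each $x_{pp'}$ is at most
$\Lambda$, and their average is at most $\Lambda W^{-1/2}$. Hence
${\mathbb E}\varrho^2\le1+\Lambda e^\Lambda W^{-1/2}\le2$ for large $\ell$. Then
(\ref{eq:lower}) gives ${\mathbb P}(F)\ge9/32$, which contradicts
(\ref{eq:upper}).
\end{prf}

Theorems \ref{thm:inv} and \ref{thm:cpt} combine to a characterization.

\begin{cor}\label{cor:iff}
For a non-discrete, second countable, locally compact group $G$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $G$ is not compact.
\item[(ii)] Some order of integration inverts every $f\in\LL^p(G)$, for all
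$1\le p\le2$.
\item[(iii)] Some order of integration inverts every $f\in\LL^1(G)$.
\end{enumerate}
\end{cor}

\section{Some examples}\label{sec:ex}

\subsection{The real line}

For $G=\RR$, Corollary \ref{cor:typeI} provides a Borel injection $\tau$, defined
almost everywhere on $\RR$ and with sublevel sets of finite measure, such that
\[ f(x)=\lim_{t\to\infty}\frac1{2\pi}\int_{\tau(\xi)\le t}
 \Big(\int_\RR f(y)e^{-iy\xi}\,dy\Big)e^{ix\xi}\,d\xi \]
almost everywhere, for every $f\in\LL^1(\RR)$. Informally, the sets
$\{\tau\le t\}$ are finely interlaced with their complements, and their local
density follows a smooth multiplier. The same statement holds on every
non-compact, non-discrete, second countable abelian group. On the circle, where
the frequencies cannot be subdivided, it fails for every enumeration of the
integers.

\subsection{The affine Poincar\'e group}

The Plancherel measure of ${\mathcal P}_{\rm Aff}(1,1)$ is carried by four
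square-integrable representations \cite[Section 4]{AFK}. So $\M$ has no nonzero
diffuse projection, and all cells in the proof of Theorem \ref{thm:inv} are
minimal. We obtain a sequence of admissible vectors $\eta_j\in\h_{\sigma_j}$,
whose wavelet transforms have mutually orthogonal ranges spanning $\LL^2(G)$, such
that
\[ f(x)=\sum_{j=1}^\infty\big(V_{\eta_j}V_{\eta_j}^*f\big)(x) \]
almost everywhere, for all $f\in\LL^1+\LL^2$. For integrable $f$, the vector
$V_{\eta_j}^*f$ is to be read as $U_{\sigma_j}(f)\eta_j$. Comparison with Theorem
\ref{thm:cpt} shows that the obstruction found there is due to compactness, and
not to the discreteness of the Plancherel measure.

\subsection{The group ${\rm SL}(2,\mathbb C)$}

This example shows that Theorem \ref{thm:inv} cannot be extended to any $p>2$. Let
$P$ be a projection of finite weight, and suppose that $k_P\in\LL^r(G)$ for some
$1\le r<2$. By the Kunze--Stein inequality $\|\lambda_G(g)\|\le c_r\|g\|_r$
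\cite{Co}, the self-adjoint idempotent $\lambda_G(k_P)$ belongs to the reduced
$C^*$-algebra of $G$. The reduced dual consists of the principal series
$\pi_{n,t}$, $n\in\mathbb Z$, $t\in\RR$. For each element $a$ of this algebra,
$t\mapsto\|\pi_{n,t}(a)\|$ is continuous and vanishes at infinity \cite{Fe}. For a
self-adjoint idempotent this function takes only the values $0$ and $1$, so it
vanishes, and $P=0$. Thus, if $P\neq0$ and $p>2$, the integral defining $(Pf)(x)$
at a given point does not even exist for all $f\in\LL^p(G)$.

\section{Conclusion}

On non-compact groups, a suitable order of integration makes the Plancherel
inversion formula valid almost everywhere in the whole range $1\le p\le2$, with no
further hypothesis on the function. Among non-discrete groups, this property
characterizes the non-compact ones. The order is obtained by an inductive, partly
random construction, and our results say nothing about natural orders such as that
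given by the spectrum of a Laplacian. We have also not decided whether every
compact group has an order of integration which inverts all of $\LL^2(G)$. Remark
\ref{rem:two}(b) gives this only along a subsequence. The question is the
Peter--Weyl analogue of Kolmogorov's rearrangement problem, which for general
orthonormal systems has recently been answered in the negative by Lewko \cite{Le}.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{thm}{0}

We record here the two elementary estimates used in Section \ref{sec:inv}.

\begin{lemma}\label{lem:star}
The norm $\|\cdot\|_*$ has the following properties.
\begin{enumerate}
\item[(i)] $\|g\|_*\le\|g\|_r$ for $1\le r\le\infty$.
\item[(ii)] $\|f*g\|_*\le\|f\|_1\|g\|_*$.
\item[(iii)] $\int_K|g|\,d\mu\le(\mu(K)+1)\|g\|_*$ for compact $K$. In particular,
$\sum_n\|g_n\|_*<\infty$ implies that $g_n\to0$ almost everywhere.
\item[(iv)] $\|\chi_KT\chi_K\|\le(\mu(K^{-1}K)+1)\|k_T\|_*$ for compact $K$ and
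self-adjoint $T\in\N$.
\end{enumerate}
\end{lemma}

\begin{prf}
Part (i) is H\"older's inequality. Part (ii) follows from Fubini's theorem and the
left invariance of $\mu$. Since $G$ is not discrete, $\mu$ has no atoms, and $K$
can be divided into at most $\mu(K)+1$ sets of measure at most one. This gives
(iii). For (iv), the function $|k_T(y^{-1}x)|$ is symmetric in $x,y\in K$, and its
integral over $K$ in either variable is at most $\int_{K^{-1}K}|k_T|\,d\mu$. Now
apply Schur's test and (iii).
\end{prf}

\begin{lemma}\label{lem:signs}
Let $X=\sum_\alpha\epsilon_\alpha g_\alpha$ be a finite sum, where the $g_\alpha$
are functions on $G$ and the $\epsilon_\alpha$ are distinct products of one or two
independent random signs. With $\Theta=\sum_\alpha|g_\alpha|^2$, we have
${\mathbb E}\|X\|_4^4\le81\,\|\Theta\|_\infty\|\Theta\|_1$.
\end{lemma}

\begin{prf}
Bonami's inequality \cite{Bon} states that
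${\mathbb E}Y^4\le81({\mathbb E}Y^2)^2$ for a real polynomial $Y$ of degree at
most two in independent signs. Applied to the real and imaginary parts, and
combined with Minkowski's inequality, it gives
${\mathbb E}|X(x)|^4\le81\,\Theta(x)^2$. Integrate over $G$.
\end{prf}

\begin{thebibliography}{99}

\bibitem{AkAn} C.A. Akemann and J. Anderson, {\em Lyapunov theorems for operator
algebras}, Mem. Amer. Math. Soc. {\bf 94} (1991), no. 458.

\bibitem{AFK} S.T. Ali, H. F\"uhr and A.E. Krasowska, Plancherel inversion as
unified approach to wavelet transforms and Wigner functions, {\em Ann. Henri
Poincar\'e} {\bf 4} (2003), 1015--1050; arXiv:math-ph/0106014.

\bibitem{Bo} S.V. Bochkarev, A Fourier series in an arbitrary bounded orthonormal
system that diverges on a set of positive measure, {\em Mat. Sb.} {\bf 98} (1975),
436--449.

\bibitem{Bon} A. Bonami, \'Etude des coefficients de Fourier des fonctions de
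$L^p(G)$, {\em Ann. Inst. Fourier} {\bf 20} (1970), 335--402.

\bibitem{Bu} A. Buss, A generalized Fourier inversion theorem, arXiv:0802.0382.

\bibitem{CaSo} A. Carbery and F. Soria, Almost-everywhere convergence of Fourier
integrals for functions in Sobolev spaces, and an $L^2$-localisation principle,
{\em Rev. Mat. Iberoamericana} {\bf 4} (1988), 319--337.

\bibitem{Ca} L. Carleson, On convergence and growth of partial sums of Fourier
series, {\em Acta Math.} {\bf 116} (1966), 135--157.

\bibitem{CDY} P. Chen, X.T. Duong and L. Yan, Almost everywhere convergence of
spectral sums for self-adjoint operators, {\em Proc. Amer. Math. Soc.} {\bf 150}
(2022), 4421--4431.

\bibitem{Co} M. Cowling, The Kunze--Stein phenomenon, {\em Ann. of Math.}
{\bf 107} (1978), 209--234.

\bibitem{DuMo} M. Duflo and C.C. Moore, On the regular representation of a
nonunimodular locally compact group, {\em J. Funct. Anal.} {\bf 21} (1976),
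209--243.

\bibitem{EdHe} R.E. Edwards and E. Hewitt, Pointwise limits for sequences of
convolution operators, {\em Acta Math.} {\bf 113} (1965), 181--218.

\bibitem{Fe} J.M.G. Fell, The structure of algebras of operator fields, {\em Acta
Math.} {\bf 106} (1961), 233--280.

\bibitem{Fu} H. F\"uhr, {\em Abstract Harmonic Analysis of Continuous Wavelet
Transforms}, Lecture Notes in Math. {\bf 1863}, Springer, 2005.

\bibitem{Hu} R.A. Hunt, On the convergence of Fourier series, in {\em Orthogonal
Expansions and their Continuous Analogues}, Southern Illinois Univ. Press, 1968,
235--255.

\bibitem{Ko} A. Kolmogoroff, Une s\'erie de Fourier--Lebesgue divergente presque
partout, {\em Fund. Math.} {\bf 4} (1923), 324--328.

\bibitem{Le} M. Lewko, On Kolmogorov's rearrangement problem and Garsia's
conjecture, arXiv:2609.18491.

\bibitem{Lin} E. Lindenstrauss, Pointwise theorems for amenable groups,
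{\em Invent. Math.} {\bf 146} (2001), 259--295.

\bibitem{Li} R.L. Lipsman, Non-abelian Fourier analysis, {\em Bull. Sci. Math.}
{\bf 98} (1974), 209--233.

\bibitem{MMP} C. Meaney, D. M\"uller and E. Prestini, A.e. convergence of spectral
sums on Lie groups, {\em Ann. Inst. Fourier} {\bf 57} (2007), 1509--1520.

\bibitem{NaTa} A. Naor and T. Tao, Random martingales and localization of maximal
inequalities, {\em J. Funct. Anal.} {\bf 259} (2010), 731--779.

\bibitem{St} E.M. Stein, On limits of sequences of operators, {\em Ann. of Math.}
{\bf 74} (1961), 140--170.

\bibitem{Te} M. Terp, $L^p$ Fourier transformation on non-unimodular locally
compact groups, {\em Adv. Oper. Theory} {\bf 2} (2017), 547--583.

\end{thebibliography}

\end{document}
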